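# COMPACT STEIN SURFACES EMBED IN LEFSCHETZ FIBRATIONS OF GENUS TWO

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove the following: (1) For each $g\ge 2$, every compact Stein surface embeds symplectically in a Lefschetz fibration of genus $g$ over $S^2$. (2) The target can be taken to be any sufficiently long fiber sum of one fixed fibration. In particular, a single sequence of projective surfaces fibered in curves of genus two serves for all compact Stein surfaces. (3) The bound is sharp: some compact Stein surface embeds symplectically in no Lefschetz fibration of genus zero or one over $S^2$.

## 0. Introduction

Akbulut and Ozbagci [AO2, Theorem 1] showed that every compact Stein surface $X$ lies in a symplectic Lefschetz fibration over $S^2$. They start from a PALF (positive allowable Lefschetz fibration) on $X$, which exists by [LP] and [AO1], close up its fiber, and complete its monodromy to a relation. The resulting fibration has the genus of the PALF. This genus depends on $X$, and the construction can raise it but not lower it. Other compactifications are known ([LM], [El], [Et]), but to our knowledge no bound on the genus independent of $X$ has been obtained.

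In this paper we show that genus two always suffices, as does every larger genus. The fibration can even be prescribed in advance, up to taking fiber sums with itself.

The embedding is not built from a fiber preserving map of a PALF. We first place $X$ in a double cover of $\mathbb C^2$ branched along a grid of lines, with one extra 2-handle attached. We then roll $\mathbb C^2$ up into a torus bundle, in which all the vertical lines become one section and all the horizontal lines become another. The double cover now has fibers of genus two, however large the grid is. Finally we assemble the core of the extra handle from three Lefschetz thimbles.

We also observe that genus one is not enough. This follows quickly from a theorem of Li and Yau [LY].

## 1. Symplectic compactifications of fixed genus

A compact Stein surface $X=\{\varphi\le c\}$ is assumed connected and carries the form $dd^c\varphi$, where $d^c\varphi=-d\varphi\circ J$. Lefschetz fibrations are positive and, except in Section 5, relatively minimal. A symplectic form is *compatible* with a Lefschetz fibration if it is positive on the fibers and tames the complex structure of a Lefschetz chart at each critical point. We write $Z(r)$ for the untwisted fiber sum of $r$ copies of $Z$.

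**Theorem 1.** *Let $Z\to S^2$ be a Lefschetz fibration of genus $g\ge2$ whose monodromy group is the whole mapping class group. If $g=2$, assume also that $Z$ has a reducible fiber. Let $X$ be any compact Stein surface. Then for every sufficiently large $r$, there is a compatible symplectic form on $Z(r)$ for which $X$ embeds symplectically in $Z(r)$.*

Such a $Z$ exists in every genus $g\geq 2$, because any product of positive Dehn twists can be completed to a positive relation [AO2, Lemma 2].

We fix some language before the proof. A *word* is a finite sequence of simple closed curves on a surface, considered up to isotopy. Its *product* is the product of the corresponding positive Dehn twists $\tau_c$. Hurwitz equivalence $\sim$ is generated by the moves $(a,b)\to(\tau_a(b),a)$. A word *carries* $c$ if it is equivalent to a word with $c$ as a letter. The following is well known (cf. [Au2]).

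**Lemma 2.** *Suppose that the product of the word $v$ fixes the curve $c$. Then*

1. *$(v,c)\sim(c,v)\sim(\tau_c^{\pm1}(v),c)$;*
2. *if $v$ carries both $c$ and $c'$, then it carries $\tau_c^{\pm1}(c')$.*

*Proof.* Moving $c$ to the left across $v$, without changing $v$, replaces $c$ by its image under the product of $v$, which is $c$. Moving $c$ back unchanged replaces $v$ by $\tau_c(v)$. The same argument applied to $\tau_c^{-1}(v)$ gives the other sign.

For (2), write $v\sim(c,v')$. The product of $v'$ fixes $c$, so (1) gives $v\sim(c,\tau_c^{\pm1}(v'))\sim\tau_c^{\pm1}(v)$. □

Write $X\prec X'$ if $X$ embeds symplectically in $X'$ after its form is multiplied by a positive constant. Deformation equivalent Liouville domains have isomorphic completions [CE, Proposition 11.8], so each is $\prec$ the other. We use three standard facts (see [GP], [Se, §16], [BEE, §8], [We]).

**(W1)** A compact connected oriented surface $F$ with boundary and a word $w$ of homologically nontrivial curves determine a Weinstein domain $W(F;w)$, the total space of the PALF. Up to deformation it depends only on $F$ and the Hurwitz class of $w$. Adding letters to $w$ attaches 2-handles to it, and adding 1-handles to $F$ attaches 1-handles. Every compact Stein surface is deformation equivalent to some $W(F;w)$.

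**(W2)** Consider an exact Lefschetz fibration over a disk, which is a product near its horizontal boundary and whose Liouville field points out along the boundary. If it has fiber $F$ and vanishing cycles $w$, its total space is deformation equivalent to $W(F;w)$. Attaching a Weinstein handle along the Legendrian lift of an exact curve $d$ in the boundary reference fiber gives $W(F;w,d)$.

**(W3)** Let $N$ be a Liouville domain in a symplectic 4-manifold. Let $\Delta$ be a Lagrangian disk which meets $N$ only along $\partial \Delta$, transversely to $\partial N$, with $\partial\Delta$ Legendrian. Then a neighborhood of $N\cup\Delta$ contains $N$ with a Weinstein handle attached along $\partial\Delta$.

In Section 2 we define Liouville domains $N_{k,n}$ with Legendrian knots $K\subset\partial N_{k,n}$. Let $U_{k,n}$ be the result of attaching a Weinstein handle along $K$. Theorem 1 rests on the next two propositions. The first is proved in Section 2, and the second in Sections 3 and 4.

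**Proposition 3.** *For every compact Stein surface $X$ there are $k,n$ with $X\prec U_{k,n}$.*

**Proposition 4.** *For all $k,n$ and $g\ge2$ there is a Lefschetz fibration $E\to D$ over a disk, with closed fibers of genus $g$ and a compatible form, which contains a symplectic copy of $N_{k,n}$ and an embedded Lagrangian four-holed sphere $Q$, such that:*

1. *$Q\cap N_{k,n}=K$ is one boundary circle of $Q$.*
2. *The other boundary circles $\ell_1,\ell_2,\ell_3$ make up $Q\cap\partial E$. They are nonseparating curves in distinct fibers.*
3. *$Q$ is transverse to $\partial N_{k,n}$ and to $\partial E$.*
4. *If $g\ge3$, all vanishing cycles of $E$ are nonseparating.*

*Proof of Theorem 1.* Choose $k,n$ by Proposition 3 and $E$ by Proposition 4. Enlarge $E$ to a smooth Lefschetz fibration $E_1$ over a larger disk by adding three critical points with vanishing cycles $\ell_1,\ell_2,\ell_3$. Let $w$ be a word for $E_1$, and let $v$ be a word for $Z$.

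The product of $v$ is trivial. By Lemma 2, $v$ carries every curve in the orbit of one of its letters under the monodromy group. Hence it carries every nonseparating curve and, when $g=2$, every essential separating curve. In particular it carries each letter of $w$.

Let $r$ exceed the length of $w$. Take one letter of $w$ from each of the first copies of $v$ in $v^r$, and move these letters unchanged to the front. This gives
$$v^r\sim(w,w',v)$$
for some word $w'$. So $E_1$ is the part of $Z(r)$ over a disk. The letters of $v$ span the first real homology of the fiber, since their span is nonzero and invariant under all mapping classes. Therefore $H_1(Z(r)-E_1;\mathbb R)=0$.

By Lemma 10 in the appendix, the form on $E$ extends to a compatible form on $Z(r)$ for which the $\ell_i$ bound disjoint Lagrangian thimbles $\Delta_i$ outside $E$. The union $Q\cup\Delta_1\cup\Delta_2\cup\Delta_3$ is an embedded Lagrangian disk with creases along the $\ell_i$.

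To remove a crease, identify a neighborhood of $\ell_i$ with an open set in $T^*(\ell_i\times\mathbb R)$ so that $\partial E$ lies over $\ell_i\times 0$. Both pieces are transverse to $\partial E$. Their union is therefore the graph of the differential of a piecewise smooth $C^1$ function, which we smooth.

Now (W3) gives $X\prec U_{k,n}\prec Z(r)$. Rescaling the form on $Z(r)$ finishes the proof. □

**Corollary 5.** *There is a sequence of complex projective surfaces $S_r$, each with a holomorphic Lefschetz fibration of genus two over $\mathbb CP^1$, such that every compact Stein surface embeds symplectically in all but finitely many $S_r$, for suitable compatible forms.*

*Proof.* By Auroux [Au1], any genus two Lefschetz fibration becomes holomorphic after fiber sum with enough copies of the rational genus two fibration with 20 irreducible singular fibers. The latter has full monodromy group. Apply this to a fibration with a reducible fiber to obtain $Z$. Then $S_r=Z(r)$ is the pullback of $Z$ under a cyclic cover of $\mathbb CP^1$ branched at two regular values. □

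*Remark* 1. Lisca and Matić [LM] embed Stein domains in minimal surfaces of general type. Eliashberg [El] and Etnyre [Et] embed all weak fillings in closed symplectic manifolds. In these results the target is built from the given filling. Pancholi and Presas [PP] obtain a universal target for Weinstein 4-manifolds, but it has dimension six.

*Remark* 2. The symplectic form in Theorem 1 depends on $X$. We do not know whether the reducible fiber is needed when $g=2$.

## 2. Double planes with one extra handle

Write $x=x_1+ix_2$ and $y=y_1+iy_2$ for the coordinates of $\mathbb C^2$. Put
$$\lambda_0=\tfrac12(x_1dx_2-x_2dx_1+y_1dy_2-y_2dy_1),\qquad \omega_0=d\lambda_0,\qquad \rho=\tfrac1{10}.$$
Let $k=2h+1\ge5$ be odd and let $n\geq 2$ be even. Consider the rectangles, with slightly rounded corners,
$$C_x=[-\tfrac12,k-\tfrac12]\times[-\rho,\rho],\qquad C_y=[-\tfrac12,n-\tfrac12]\times[-\rho,\rho].$$

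**The curve $d$.** Let $F_\infty$ be the double cover of the strip $|x_2|\le\rho$ branched at the integers. It is the union of two copies $A,A'$ of the closed upper half-strip and two copies $B,B'$ of the closed lower half-strip. We label them so that, over $[j,j+1]$, the piece $B$ is glued to $A$ when $j$ is odd and to $A'$ when $j$ is even.

The preimage $F\subset F_\infty$ of $C_x$ has genus $h$ and one boundary component. Let $c_j$ be the preimage of $[j-1,j]$, for $1\le j\le 2h$.

Take a thin ellipse with major axis $[-\frac14,\frac{13}4]$. Lift its upper half to $A$ and its lower half to $B$. The two arcs form a simple closed curve $d$, which is a boundary component of a neighborhood of $c_1\cup c_2\cup c_3$. The twists about $c_1,\dots,c_{2h},d$ are the Humphries generators of the mapping class group of $F$ (see [FM, §4.4]).

We fix a particular representative of $d$. Push the part of the lower arc over $\frac14<x_1<\frac12$ upward, across the real axis and into $A'$, until the image of $d$ in the plane has signed area zero. This is an isotopy of $d$ in $F$. The form $2(x_1dx_2-x_2dx_1)$ now has a primitive $\psi$ on $d$. After compressing the $x_2$ direction we may assume that $|x_2|<\rho/2$ and $|\psi|<\rho/2$ on $d$.

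**The symplectic form.** Consider the double cover
$$z^2=\prod_{j=0}^{k-1}(x-j)\prod_{m=0}^{n-1}(y-m)$$
of $\mathbb C^2$. Choose a $\mathbb Z[i]$-periodic function $\kappa$ on $\mathbb C$ with the following properties. It is smooth and positive off $\mathbb Z[i]$, and equals $|x-a|$ near each $a\in\mathbb Z[i]$. It equals $1$ outside disks about the lattice points, which have radius less than $\rho/2$ and miss the image of $d$.

Put $H=\kappa(x)\kappa(y)$. In this section, a factor is replaced by $1$ near any lattice point that does not give a branch line. This does not affect $H$ on $C_x\times C_y$. On the double cover set
$$\lambda=\lambda_0+\varepsilon\, d^cH .$$

Near a node $(j,m)$ of the branch curve we rescale $z$ so that the cover is the cone $z^2=(x-j)(y-m)$. There $H=|z|^2$, so $\lambda$ is the restriction of a primitive of a Kähler form on $\mathbb C^3$. We replace the cone by
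$$z^2=(x-j)(y-m)+\eta\beta(x,y),$$
where $\beta$ is a bump function of small support equal to $1$ near the node, and we restrict the same 1-form.

A linear function of $x,y$ which is nonconstant on both branch lines has exactly two critical points on this smoothing. They are of Lefschetz type and have distinct critical values. Both vanishing cycles are the lift of the short arc joining the two nearby branch points.

We always take $\varepsilon>0$ small and then $\eta>0$ much smaller. The following then hold on compact sets, uniformly in compact families.

(i) The form $d\lambda$ is symplectic.

(ii) Suppose a fibration downstairs has $\omega_0$-symplectic fibers positively transverse to the branch lines, and is complex linear near the nodes. Then $d\lambda$ is compatible with its lift.

(iii) Let $C$ be a smooth compact convex domain. Suppose its interior contains the origin, the nodes, and the point of each branch line nearest to the origin. Then the preimage of $C$ is a Liouville domain.

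This is the usual argument for branched covers (cf. [Go]). Near the nodes the form is Kähler. Elsewhere, for $\eta=0$, each assertion is an inequality $P_0+\varepsilon P_1+O(\varepsilon^2)>0$, in which $P_0\ge0$ vanishes only on the ramification curve. Along that curve $d^cH=0$, and $dd^cH$ is a positive area form on the normal bundle. So $P_1>0$ there, for the following reasons:

- in (i), $\omega_0$ is positive on the branch lines;
- in (ii), the fibers are positively transverse to them;
- in (iii), $\lambda_0$ restricts on each line to the radial form centered at the point nearest the origin, so it is positive on the intersection of the line with $\partial C$.

The inequalities are open, so they persist for small $\eta$.

Define $N_{k,n}$ to be the preimage of $C_x\times C_y$, with its corner convexly rounded. By (iii) it is a Liouville domain. Away from the rounding, its face $y_1=-\frac12$ is the product of $F$ with an interval in $y_2$. Near $d$ the contact form on this face is $\frac12(x_1dx_2-x_2dx_1)-\frac14dy_2$. Hence
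$$K=\{(p,y):\ p\in d,\ y=-\tfrac12+i\psi(p)\}$$
is Legendrian. This defines $U_{k,n}$.

If $F$ is contained in a surface $F'$, we call a word on $F'$ a *block* when its product fixes every curve in $F$.

**Lemma 6.** *$U_{k,n}$ is deformation equivalent to $W(F';u_1,\dots,u_{n/2},d)$, where $F'$ is $F$ with 1-handles attached, and each $u_i$ is a block carrying each of $c_1,\dots,c_{2h}$.*

*Proof.* Put $\zeta=y+\nu x$ with $\nu\ge0$. Keep the cover and $H$ fixed. Replace $\lambda_0$ by the radial form in the coordinates $(x,\zeta)$, and replace the domain by $\{x\in C_x,\ \zeta\in C_y\}$.

First increase $\nu$ from $0$ to a small positive value, with $\nu|x|<\rho/4$ on $C_x$. Then enlarge $C_x$ through convex domains to a very large disk $C_x'$. By (iii), this is a deformation of Liouville domains. The knot $K$, with $\zeta$ in place of $y$, remains Legendrian throughout.

On the final domain $H=1$ near $\partial C_x'\times C_y$. So by (ii), $\zeta$ is an exact Lefschetz fibration as in (W2). Its fiber is the double cover of $C_x'$ branched at the fixed points $0,\dots,k-1$ and at the moving points $(\zeta-m)/\nu$, for $0\le m<n$. The fiber $F'$ over $-\frac12$ is $F$ with $n$ 1-handles attached, and $K$ is the Legendrian lift of $d\subset F'$.

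The critical values occur in pairs near the points $m+\nu j$. For fixed $m$ they lie in the disk $D_m$ of radius $\rho/2$ about $m$. Choose vanishing paths that run outside all these disks to the top point of $D_m$, and then straight to the pairs of critical values in $D_m$. Let $v_m$ be the word belonging to $D_m$.

When $\zeta$ is outside all the disks, the moving points are outside $C_x$. Hence the monodromy around $D_m$ acts on $F$ as the deck involution. So two consecutive words $v_m$ form a block, and we take these pairs as the $u_i$.

It remains to see that $v_m$ carries $c_j$. Transport to the top of $D_m$ preserves $c_j$. In the fiber there, $v_m$ has four consecutive letters $a,a,b,b$. In some order, $a$ and $b$ are the lifts of the segments from the moving point to $j-1$ and to $j$.

Let $\sigma_a,\sigma_b,\sigma_c$ be the half twists along these two segments and along $[j-1,j]$. The braid $\sigma_a^2\sigma_b^2$ takes the moving point once around the segment $[j-1,j]$. So it equals $\sigma_a\sigma_c^2\sigma_a$, and therefore $\sigma_a\sigma_b^2\sigma_a^{-1}=\sigma_c^2$. It follows that $\tau_a(b)=c_j$, and one Hurwitz move produces the letter $c_j$. □

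*Proof of Proposition 3.* By (W1), and after attaching 1-handles to the fiber, we have $X\prec W(F;w)$, where $F$ has genus $h\ge2$ and connected boundary. The letters of $w$ are homologically nontrivial, hence nonseparating. Put $k=2h+1$.

Each letter $\gamma$ of $w$ is obtained from $c_1$ by applying some number $e$ of twists $\tau_{c_j}^{\pm1}$ or $\tau_d^{\pm1}$. We claim that any $e+1$ consecutive blocks from Lemma 6 satisfy
$$(u_{i},\dots,u_{i+e},d)\sim(u,d),$$
where $u$ is a block carrying $\gamma$.

This is clear for $e=0$. Suppose it holds for a curve $\gamma'$ with the block $u'$. Put one more block $u_i$ in front of $u'$. The combined block $u''$ carries $\gamma'$ and every $c_j$. By Lemma 2(2), it carries $\tau_{c_j}^{\pm1}(\gamma')$. By Lemma 2(1),
$$(u'',d)\sim(\tau_d^{\pm1}(u''),d),$$
and $\tau_d^{\pm1}(u'')$ is a block carrying $\tau_d^{\pm1}(\gamma')$. This proves the claim.

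The number of blocks needed depends only on $w$. Moreover $d$ slides past any block without changing either of them. So for large $n$ we can apply the claim to successive groups of blocks, one group for each letter of $w$. The word in Lemma 6 is then equivalent to a word containing $w$ as a subsequence. By (W1), $X\prec W(F;w)\prec U_{k,n}$. □

## 3. Fibering the double planes in genus $g$

In this section we embed $N=N_{k,n}$ in a genus $g$ fibration. Let
$$\Lambda=\{(a,ia):a\in\mathbb Z[i]\}\subset\mathbb C^2 .$$
The function $x+iy=(x_1-y_2)+i(x_2+y_1)$ makes $\mathbb C^2/\Lambda$ a torus bundle over $\mathbb C$. The lines $x\in\mathbb Z[i]$ all project to one section, and the lines $y\in\mathbb Z[i]$ all project to another. The two sections cross once over each point of $\mathbb Z[i]$.

Every nonzero element of $\Lambda$ changes $x_2$ or $y_2$ by a nonzero integer. Therefore *$C_x\times C_y$ embeds in $\mathbb C^2/\Lambda$, whatever $k$ and $n$ are.* It meets the two sections exactly in the grid of Section 2.

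We bend the fibration slightly, so that the face $y_1=-\frac12$ lies over a line. Choose cutoff functions $\chi_1(x_2)$ and $\chi_2(y_1)$ with values in $[0,1]$ as follows.

- $\chi_1$ is $1$ near $[-\rho,\rho]$, is nonincreasing in $|x_2|$, and vanishes for $|x_2|\ge2\rho$.
- $\chi_2$ is $1$ near $-\frac12$, has support in $(-1,0)$, and satisfies $|\chi_2'|\le3$.

For $|x_2|\le\frac12$ put
$$s=x_1-y_2,\qquad t=y_1+(1-\chi_1\chi_2)\,x_2,$$
and extend $s,t$ to $\Lambda$-invariant functions.

We have $\partial t/\partial y_1>0$ and $\partial t/\partial x_2\ge0$. So $(s,t)$ is still a torus bundle, with fiber coordinate $x$ modulo $\mathbb Z[i]$. Its fibers are tangent to $\partial_{x_1}+\partial_{y_2}$ and $\partial_{x_2}-\mu\,\partial_{y_1}$ for some function $\mu\ge0$. On this pair $\omega_0$ takes the value $1+\mu>0$. The fibers are positively transverse to both sections, and near the lines $y\in\mathbb Z[i]$ nothing has changed.

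Restrict the bundle to the rectangle
$$D'=I\times[-\tfrac34,n-\tfrac14],\qquad I=[-\tfrac34,k-\tfrac14].$$
The box $C_x\times C_y$ lies over the interior of $D'$, in the region $t\ge-\frac12$.

If $g>2$, add $2g-4$ further sections
$$\{x_2=\tfrac12+\nu' y_1,\ y_2=\theta\},$$
with distinct constants $\theta\in(\frac14,\frac34)$ and a small $\nu'>0$. They are symplectic and positively transverse to the fibers. They miss each other, the first two sections, and the region $|x_2|\le\rho$.

The $2g-2$ sections form an even homology class, so there is a double cover branched along them. We may change the cover by any class in $H^1(T^2;\mathbb Z/2)$. We choose it so that *the circle $x_2=\rho$ in a fiber lifts to two closed curves.*

Give the cover the form $\omega_0+\varepsilon\,dd^cH$, with $H=\kappa(x)\kappa(y)$, and smooth the nodes as in Section 2. Near each additional ramification curve add $\varepsilon\, d(\chi(r)r^2d\vartheta)$, where $(r,\vartheta)$ are normal polar coordinates and $\chi$ is a cutoff function. The argument for (i) and (ii) applies without change.

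We obtain a Lefschetz fibration $E'\to D'$ with a compatible form $\omega$. Its fiber is a double cover of a torus with $2g-2$ branch points, so it has genus $g$. A double cover of the box is determined by its branch locus, so $E'$ contains $(N,d\lambda)$.

Each vanishing cycle is the lift of an arc joining two branch points. If $g\ge3$, the complement of the arc contains another branch point, so the cycle is nonseparating. If $g=2$, the cycle is nonseparating or cuts the fiber into two punctured tori.

Now consider the hypersurface $Y=\{t=-\frac12\}\subset E'$, which contains $K$. Its characteristics are transverse to the fibers. So $Y\cong\Sigma\times I$, where $\Sigma$ is a closed surface of genus $g$, the characteristics are the segments $\{p\}\times I$, and $s$ is the coordinate on $I$. Of two points on one characteristic, we call the one with larger $s$ *higher*.

On the part of $Y$ where $|x_2|\le\rho$ we have $y_1=-\frac12$ and $\kappa(y)=1$. This part is the subset $s\in I$ of
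$$(F_\infty\times\mathbb R)\big/\,(p,y_2)\sim(Tp,y_2+1),$$
where $T$ is a lift of $x\mapsto x+1$. By our choice of cover, $T$ preserves $A$ and $A'$. Hence it exchanges $B$ and $B'$.

On this part $\omega|_Y$ is pulled back from $F_\infty$. So the characteristics are the $y_2$-lines, and $s$ increases as $y_2$ decreases. Since $(T^ep,y_2')\sim(p,y_2'-e)$, we obtain:

$(*)$ *If $|y_2|,|y_2'|<\frac12$ and $e>0$, then $(T^ep,y_2')$ is higher than $(p,y_2)$.*

This part of $Y$ projects onto a pair of pants $P=F_\infty/T\subset\Sigma$. Its three boundary circles come from $A$, from $A'$, and from $B\cup B'$. The complement of $P$ is a double cover of an annulus with $2g-3\ge1$ branch points, so it is connected.

## 4. The core of the extra handle

The knot $K$ winds several times around $P$, so we cannot use it as a vanishing cycle. We cut it into three simple pieces.

Choose a band in the complement of $P$ which joins the boundary circle coming from $A$ to the one coming from $A'$. Attach it to both circles along $\frac14\le x_1\le\frac34$ modulo $1$. Since $\Sigma$ is oriented, one side $e_1$ of the band runs from $x_1=\frac14$ on $A$ to $x_1=\frac34$ on $A'$. The other side $e_2$ runs from $\frac34$ on $A$ to $\frac14$ on $A'$.

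Define two arcs from the upper half of $d$ to the lower half.

- The arc $r_1$ rises vertically in $A$ at $x_1=\frac54$ and follows $e_1$. It then descends vertically at $x_1=\frac34$, through $A'$ into $B$, until it meets $d$.
- The arc $r_2$ rises vertically in $A$ at $x_1=\frac74$ and follows $e_2$. It then descends vertically at $x_1=\frac94$, through $A'$ into $B$, until it meets $d$.

Lift these arcs to $Y$ with their ends on $K$. We keep $y_2$ constant on each vertical segment and choose the height smoothly along $e_1$ and $e_2$. Together with $K$ they form an embedded trivalent graph $G\subset Y$.

Let $\gamma_1$ be the cycle of $G$ made of $r_1$ and the left part of $K$. Let $\gamma_2$ be made of $r_1$, $r_2$ and the two middle parts of $K$. Let $\gamma_3$ be made of $r_2$ and the right part of $K$.

**Lemma 7.** (a) *Each $\gamma_i$ projects injectively to a nonseparating curve in $\Sigma$.*

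(b) *If $i<j$, and $p\in\gamma_i$ and $q\in\gamma_j$ are distinct points on one characteristic, then $q$ is higher than $p$.*

*Proof.* The arcs $e_1,e_2$ are embedded and disjoint in $\Sigma$, so coincidences can occur only over $P$. The graph misses the interior of $B'$. Thus two of its points with the same projection differ by some $T^e$ and lie together in $A$, in $A'$, or in the interior of $B$. In the last case $e$ is even.

The values of $x_1$ on the three cycles lie in the following sets.

| | in $A$ | in $A'$ | in $B$ |
|---|---|---|---|
| $\gamma_1$ | $[-\frac14,\frac54]$ | $[\frac14,\frac34]$ | $[-\frac14,\frac34]$ |
| $\gamma_2$ | $[\frac54,\frac74]$ | $\{\frac34,\frac94\}$ | $[\frac34,\frac94]$ |
| $\gamma_3$ | $[\frac74,\frac{13}4]$ | $\{\frac94\}$ | $[\frac94,\frac{13}4]$ |

In each column the sets move to the right as we go down. So (b) follows from $(*)$.

For injectivity, note that $x_2$ is strictly monotone on $\gamma_1\cap A$ and on $\gamma_3\cap A$. On $\gamma_2\cap A$, and on each $\gamma_i\cap A'$, no two values of $x_1$ differ by a nonzero integer. The intervals in the last column have length less than $2$.

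The projections of $\gamma_1$ and $\gamma_3$ each cross a boundary circle of $P$ exactly once, so they are nonseparating. Push the projection of $\gamma_2$ through the band and then down through $A'$. It becomes the core of the annulus $B/T^2$, which is parallel to the third boundary circle of $P$. This circle is nonseparating because $P$ and its complement are both connected. □

Thicken $G$ to a surface $\Gamma\subset Y$ transverse to the characteristics. Then $\Gamma$ is symplectic and immerses in $\Sigma$. We build it from a small Darboux disk at each vertex and a thin Weinstein 1-handle along each edge. In this way it becomes a Liouville surface with skeleton $G$, and its Liouville form $\lambda_\Gamma$ vanishes on $K$.

The handles along $\gamma_i$ form an annulus, which the backward Liouville flow contracts to $\gamma_i$. In this annulus approximate $\gamma_i$ by a smooth curve $\gamma_i'$.

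To see how these curves meet, draw $r_i$ pointing north, from the upper half of $K$ to the lower half. The arc leaves $K$ in the direction of increasing $x_2$ and returns in the direction of decreasing $x_2$. So $\gamma_i$ enters it from the southwest and leaves to the northeast, while $\gamma_{i+1}$ enters from the southeast and leaves to the northwest.

We may therefore assume that $\gamma_i'$ and $\gamma_{i+1}'$ cross exactly once, and that $\gamma_1'$ and $\gamma_3'$ are disjoint. A small adjustment along an edge of $K$ makes $\int_{\gamma_i'}\lambda_\Gamma=0$.

Let $\hat\Gamma$ be the completion of $\Gamma$. Give $\hat\Gamma\times\mathbb R^2$ the form $d\lambda_\Gamma+d\sigma\wedge dt$.

**Lemma 8.** *There is an embedded Lagrangian four-punctured sphere in $\hat\Gamma\times\mathbb R^2$ whose ends are*
$$K\times\{0\}\times\{t\gg0\}\quad\text{and}\quad\gamma_i'\times\{\sigma_i\}\times\{t\ll0\},\qquad \sigma_1<\sigma_2<\sigma_3 .$$

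*Proof.* We use the trace of Lagrangian surgery ([Po], [BC, §6.1]). We recall the construction, since the order of the ends matters.

Let two curves $\gamma,\gamma'$ cross once, and choose a Darboux chart in which they are $\mathbb R$ and $i\mathbb R$. Perform surgery on $\gamma\times\mathbb R$ and $\gamma'\times i\mathbb R$ in $\hat\Gamma\times\mathbb C$ with the handle
$$\{(a\cos\vartheta,\ a\sin\vartheta)\},$$
where $a$ runs along an arc in the first quadrant from $\mathbb R_+$ to $i\mathbb R_+$.

The half with $\sin\vartheta\ge0$ gives a Lagrangian pair of pants over the first quadrant. It has the end $\gamma$ over $\mathbb R_+$ and the end $\gamma'$ over $i\mathbb R_+$. Its boundary over $0$ is the resolution which joins each half-branch of $\gamma$ to the next half-branch of $\gamma'$ counterclockwise. This boundary is continued as a third end, running into the third quadrant.

Rotate the plane so that the third end points up, and bend the other two ends straight down. Then $\gamma$ is the left one.

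For $\gamma=\gamma_i'$ and $\gamma'=\gamma_{i+1}'$, this resolution joins southwest to southeast and northeast to northwest. Up to isotopy it deletes $r_i$. So stacking two traces gives a four-punctured sphere with the required lower ends, whose upper end is a curve isotopic to $K$.

That curve is exact by Stokes' theorem. Isotopic exact curves which are homologically nontrivial in $\hat\Gamma$ are Hamiltonian isotopic: correct any isotopy by the flow dual to a closed 1-form with nonzero period on the curve. We finish by attaching the Lagrangian suspension of such an isotopy to the upper end. □

*Proof of Proposition 4.* A neighborhood of $\Gamma$ in $E'$ has coordinates $(p,\sigma,t)$ in which $\omega=d\lambda_\Gamma+d\sigma\wedge dt$ and $t$ is the function of Section 3. To get them, take a hypersurface through $\Gamma$ transverse to the Hamiltonian field of $t$, parametrize its characteristics by $t$, and apply the flow of that field. Over $P$ we have $\partial_\sigma=-\partial_{y_2}$, so increasing $\sigma$ means going higher.

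Since $\Gamma$ immerses in $\Sigma$, distinct points of $\Gamma$ on one characteristic are a definite distance apart. Hence the injectivity and the ordering in Lemma 7 remain true for small neighborhoods of the $\gamma_i$ in $\Gamma$. They also remain true when these neighborhoods are moved to the level
$$Y'=\{t=-\tfrac12-\delta\}\cong\Sigma\times I,$$
for a small $\delta>0$. Fix these neighborhoods and $\delta$. Let $E\to D$ be the part of $E'\to D'$ where $t\ge-\frac12-\delta$.

Apply the backward Liouville flow of $\lambda_\Gamma+\frac12(\sigma\,dt-t\,d\sigma)$ to the Lagrangian of Lemma 8. After a long time, three things hold:

- its noncylindrical part lies in the product of $\Gamma$ with an arbitrarily small disk;
- the $\sigma_i$ are arbitrarily small, and the $\gamma_i'$ lie in the chosen neighborhoods;
- its upper end is still a cylinder over $K$.

Translate it in $t$ and cut it off at $Y$ and $Y'$. We get a Lagrangian four-holed sphere $Q\subset E$ transverse to both levels. Since $N\subset\{t\ge-\frac12\}$, we have $Q\cap N=K$.

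The other three boundary circles of $Q$ are graphs, in $\Sigma\times I$, over nonseparating simple closed curves of $\Sigma$. Wherever the $i$-th and $j$-th circles lie over the same point, with $i<j$, the $j$-th is higher. This follows from Lemma 7(b) if they come from different points of $\Gamma$, and from $\sigma_i<\sigma_j$ if they come from the same point.

So there is a diffeomorphism $(p,s)\mapsto(p,\phi_p(s))$ of $Y'$, with $\phi_p'>0$ and equal to the identity near $\partial I$, which takes the three circles into three distinct fibers. Indeed, for fixed target levels $s_1<s_2<s_3$ such functions $\phi_p$ exist locally in $p$. The conditions on them are convex, so we can patch them by a partition of unity on $\Sigma$.

The linear isotopy to this diffeomorphism is generated by vector fields tangent to the characteristics. Each of them is the restriction to $Y'$ of the Hamiltonian field of a function that vanishes on $Y'$ and is supported near $Y'$. Hence the diffeomorphism extends to a symplectomorphism of $E$. The images of $N$ and $Q$ under it satisfy (1)–(3). Property (4) was shown in Section 3. □

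## 5. A Stein surface in no elliptic fibration

**Theorem 9.** *There is a compact Stein surface which embeds symplectically in no closed symplectic 4-manifold admitting a Lefschetz fibration of genus zero or one over $S^2$, whether relatively minimal or not.*

*Proof.* We use the theorem of Li and Yau that the symplectic Kodaira dimension of a symplectic sum of 4-manifolds is at least that of each summand ([LY]; see [Do, Theorem 1.1]). Recall also that this dimension depends only on the oriented diffeomorphism type, and that it agrees with the usual one for Kähler surfaces (see [Do, §2]).

Let $S\subset\mathbb CP^3$ be the Fermat quintic, and let $C\subset S$ be its curve at infinity, which has genus six. Let
$$X=\{z_1^5+z_2^5+z_3^5=1,\ |z|\le R\},\qquad \varphi=\log(1+|z|^2).$$
The form $dd^c\varphi$ is a multiple of the Fubini–Study form. So for large $R$, $X$ contains the complement $X_0$ of a standard symplectic disk bundle neighborhood of $C$.

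Suppose that $X$ embeds symplectically in a closed 4-manifold $M$. The symplectic cut [Le] along $\partial X_0$ presents $M$ as a symplectic sum, one of whose summands is diffeomorphic to $S$. Since $S$ is of general type, $M$ has Kodaira dimension two.

On the other hand, a symplectic 4-manifold with a Lefschetz fibration of genus at most one over $S^2$ is diffeomorphic to a ruled surface or an elliptic surface $E(m)$, possibly blown up [GS, Chapter 8]. These have Kodaira dimension at most one. □

*Remark* 3. Theorem 1 does not bound the support genus of $\partial X$, because $X$ need not inherit a fibration from $Z(r)$. Related reductions of genus were recently found in dimension three. Orbegozo Rodriguez and Stenhede [OS] show that contact connected sum does not increase the support genus. Stenhede [St] shows that positive powers of the boundary twist on a once-holed surface of positive genus give support genus one. Those results concern the contact boundary and do not produce fibrations of the same genus on a given filling. Theorem 9 shows that genus one fails for the embedding problem considered here.

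## 6. Appendix

We need a relative form of the Thurston–Gompf construction [GS, Theorem 10.2.18]. Compare also the cap in [El].

**Lemma 10.** *Let $f:Z\to S^2$ be a Lefschetz fibration. Let $D\subset S^2$ be a disk with no critical values on its boundary, and let $\omega$ be a compatible form defined near $E=f^{-1}(D)$. Let $a_i$ be finitely many disjoint vanishing paths outside $D$, starting transversely on $\partial D$. Suppose their vanishing cycles are represented by nonseparating curves $\ell_i$ in the fibers over their starting points.*

*Let $D_1$ be a regular neighborhood of $D\cup\bigcup a_i$, and assume that $H_1(f^{-1}(S^2-D_1);\mathbb R)=0$. Then $\omega|_E$ extends to a compatible form on $Z$ for which each $\ell_i$ bounds a Lagrangian thimble over $a_i$.*

*Proof.* Choose a smooth thimble $\Delta_i$ over $a_i$ with boundary $\ell_i$. Near $\ell_i$ we define it by symplectic parallel transport. Near the critical point we take it to be $\mathbb R^2$ in a chart where $f=z_1^2+z_2^2$.

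Near $\ell_i$, the form $\omega$ has a primitive whose restriction to $\Delta_i$ is zero. Cutting off this primitive along $\Delta_i$ extends $\omega$ to a closed form near $E\cup\bigcup\Delta_i$ which vanishes on the thimbles. This set is a deformation retract of $f^{-1}(D_1)$, so
$$H^3\big(Z,E\cup\textstyle\bigcup\Delta_i;\mathbb R\big)\cong H_1(f^{-1}(S^2-D_1);\mathbb R)=0.$$
The form therefore extends to a closed form $\Omega$ on $Z$.

The integral of $\Omega$ over a fiber is positive. By adding multiples of forms dual to components of the reducible fibers outside $D_1$, we make its integral over every fiber component positive.

Cover $S^2$ by a neighborhood $V_0$ of $D$ over which $\Omega=\omega$, and by small disks $V_j$ disjoint from $D$. We arrange that each critical value lies in only one of these sets, and that each small disk meets $\bigcup a_i$ in at most one interval.

Over each small disk there is a closed form $\omega_j$ which is cohomologous to $\Omega$, positive on the fibers, and zero on the thimbles. If $V_j$ has no critical value, pull back an area form using a trivialization in which the thimble is a product. Otherwise use the local form from the proof in [GS]. That form is standard near the critical point, so it vanishes on the thimble when $V_j$ is small.

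Write $\omega_j-\Omega=d\alpha_j$, and put $\alpha_0=0$. The restriction of $\alpha_j$ to a thimble is closed. Since $\ell_i$ is nonseparating, this restriction extends to a closed 1-form over $V_j$. After subtracting that form, we may assume that $\alpha_j$ vanishes on the thimbles.

For a subordinate partition of unity $\{\rho_j\}$, put
$$\Omega'=\Omega+d\sum_j(\rho_j\circ f)\,\alpha_j .$$
This form is closed, positive on the fibers, and zero on the thimbles. It equals $\omega$ near $E$ and is standard near the remaining critical points.

Let $\xi$ be a 2-form on $S^2$ that vanishes on $D$ and is positive elsewhere. For every $c\ge0$, the form $\Omega'+cf^*\xi$ is symplectic near $E$ and tames the complex structure near the critical points. For large $c$ it is symplectic everywhere, by compactness. It still equals $\omega$ on $E$. It vanishes on each $\Delta_i$, because $f(\Delta_i)$ is an arc. □
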